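\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[T1]{fontenc}
\usepackage{lmodern,xcolor,xspace}
\usepackage{mdframed}
\usepackage[shortlabels]{enumitem}
\setlist{noitemsep,topsep=3pt,parsep=3pt}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\CC}{\textsf{CONGESTED-CLIQUE}\xspace}
\newcommand{\Greedy}{\textsc{Greedy}\xspace}
\newcommand{\Mark}{\textsc{Mark}\xspace}
\newcommand{\Trial}{\textsc{Trial}\xspace}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}:}
\newenvironment{algbox}[1]
 {\begin{mdframed}[hidealllines=true,backgroundcolor=gray!15]\noindent{\bf #1}}
 {\end{mdframed}}

\title{Simpler Massively Parallel Algorithms for\\ MIS, Matching, and Vertex Cover via One Identity}
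\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghaffari, Gouleakis, Konrad, Mitrovi\'c, and Rubinfeld [PODC'18] showed that $O(\log\log n)$ rounds of Massively Parallel Computation (MPC), with $\tO(n)$ memory per machine, suffice for a maximal independent set (MIS) and for $(2+\eps)$-approximations of maximum matching and minimum vertex cover. We give short, self-contained proofs of both of their theorems. The proofs rest on one fact about randomized greedy MIS: the degree of a vertex, summed over all future steps, is at most $n$ in expectation.
\begin{itemize}
\item For matching and vertex cover, the proof needs only linearity of expectation and Markov's inequality. At its center is a one-paragraph reduction from matching to greedy MIS, which simplifies those of Assadi et al.\ [SODA'25] and McGregor [arXiv'26]. The algorithm takes $O(\log\log\Delta)$ rounds, where $\Delta$ is the maximum degree.
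\item For MIS, we simulate the greedy algorithm to its end in $O(\log\log\Delta)$ rounds of MPC or \CC. The second algorithm that earlier proofs invoke on low-degree graphs is not needed.
\end{itemize}
\end{abstract}

\section{Introduction}

Maximal independent set, maximum matching, and minimum vertex cover are basic test problems for any model of large-scale computation. Classical parallel algorithms solve the first, and $2$-approximate the other two, in $O(\log n)$ rounds. Ghaffari et al.~\cite{GGKMR18} showed that exponentially fewer rounds suffice, at the price of an extra $\eps$ in the approximation, when a machine can store about as many words as there are vertices. They use unrelated methods for MIS and for matching, and the analysis for matching is long. In this paper we derive all three bounds from a single elementary property of a single random process.

\subsection{The Models}

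\subsubsection{The MPC model}
In the MPC model~\cite{KSV10}, the $m$ edges of an $n$-vertex graph are spread arbitrarily over machines with $O(S)$ words of memory each. A word has $O(\log n)$ bits. In one round, every machine computes locally and then sends and receives $O(S)$ words. We work with $n\le S\le\tO(n)$ and with $p=\lceil m/S\rceil\le n$ machines, each holding at most $S$ edges. The total memory is thus $O(m+S)$.

\subsubsection{\CC}
In the \CC model~\cite{LPPP03}, each vertex is a player who starts out knowing its incident edges. A round lets every ordered pair of players exchange one word. In both models we fix one machine or player and call it the \emph{leader}.

\subsection{Related Work}

\paragraph{Maximum Matching and Minimum Vertex Cover}
Czumaj et al.~\cite{CLMMOS18} approximated matching in $O((\log\log n)^2)$ rounds by partitioning the vertices at random among the machines. Assadi et al.~\cite{ABBMS19} and Ghaffari et al.~\cite{GGKMR18} reached $O(\log\log n)$ rounds. The latter simulate a fractional matching process approximately, and control the growth of the errors by randomizing its thresholds. Behnezhad, Hajiaghayi, and Harris~\cite{BHH19} obtained the stronger result of a \emph{maximal} matching in $O(\log\log\Delta)$ rounds. Their analysis uses the Efron--Stein inequality and the query complexity of greedy matching.

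A second line of work goes through randomized greedy MIS, and is the closest to ours. Veldt~\cite{Vel24}, building on the analysis of the Pivot algorithm~\cite{ACN08}, proved that the complement of the greedy MIS is a $2$-approximate vertex cover in expectation. His certificate is a fractional matching averaged over all runs, so a single run does not produce it. Assadi, Behnezhad, Konrad, Naidu, and Sundaresan~\cite{ABKNS25} showed how to extract a constant-approximate matching from a single run, and noted that this gives an $O(\log\log n)$-round MPC algorithm.

McGregor~\cite{McG26} simplified their reduction, and his argument is the shortest earlier one that we know. Each vertex samples one incident edge at the moment it is deleted. The analysis orients the edges by their current degrees, subsamples them, prunes the sample to disjoint paths, and treats collisions within a step separately from collisions between steps. The result is a $27$-approximation in expectation. The fast simulation of greedy MIS is a separate matter, taken from~\cite{ACGMW15,ABKNS25}.

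\paragraph{Maximal Independent Set}
Ahn et al.~\cite{ACGMW15} introduced the simulation of the greedy process in $O(\log\log n)$ batches. It relies on the maximum degree being $O(n\log n/t)$ after $t$ steps. Ghaffari et al.~\cite{GGKMR18} and Konrad~\cite{Kon18} brought this method to \CC. They stop the simulation at polylogarithmic degree and finish with an algorithm of Ghaffari~\cite{Gha17}. Censor-Hillel et al.~\cite{CEFH25} choose the batch size according to the average degree, and finish by simulating a local algorithm.

\subsection{Our Contributions}

We reprove the two theorems of~\cite{GGKMR18}. The first is proved in Section~\ref{sec:mis}.

\begin{restatable}{theorem}{thmMIS}\label{thm:mis}
With high probability, an MIS can be found in $O(\log\log\Delta)$ MPC rounds using $O(n)$ words per machine, and also in $O(\log\log\Delta)$ rounds of \CC.
\end{restatable}

The second is our main subject, and is proved in Sections~\ref{sec:mark} and~\ref{sec:boost}.

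\begin{restatable}{theorem}{thmMatching}\label{thm:matching}
Fix $\eps\in(0,1]$. With high probability, $O(\log\log\Delta)$ MPC rounds and $\tO(n)$ bits per machine suffice to find an integral matching $M$ and an integral vertex cover $K$ with $|K|\le(2+\eps)|M|$. In particular, $M$ is a $(2+\eps)$-approximate maximum matching and $K$ is a $(2+\eps)$-approximate minimum vertex cover.
\end{restatable}

The round bound in~\cite{GGKMR18} for the second theorem is $O(\log\log n)$. Our dependence on $\eps$ is a factor $O(\log(2/\eps))$ in the number of rounds. The bounds above are not new; the contribution is the proof. We do not treat machines with $o(n)$ memory, which~\cite{GGKMR18} mention in a remark.

\subsection{Our Techniques}

\paragraph{Maximal independent set}
We let the greedy algorithm pick vertices with replacement. A vertex of current degree $d$ is then deleted in the next step with probability exactly $d/n$. Since it can be deleted only once, its future degrees sum to at most $n$ in expectation (Lemma~\ref{lem:identity}). Started at time $0$, this identity is a reformulation of Veldt's certificate. We use it from every starting time. It shows at once that $O(n^2/t)$ edges remain after $t$ steps in expectation, with no logarithmic factor. The batches of~\cite{ACGMW15} can therefore continue until the whole graph fits on the leader.

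\paragraph{Maximum matching and vertex cover}
In every step, we mark every surviving edge with probability $1/(4n)$. By the identity, the expected number of marks is one eighth of the expected size of the greedy vertex cover. By the identity again, a mark meets a simultaneous or later mark with probability at most $1/2$. The marks that meet none form the matching.

The last part of McGregor's proof also weighs the chance of a collision at a vertex against the chance of its deletion. What is new here is that the coins are \emph{independent of the deletions}. This removes the need for orientations, paths, and a case analysis, and it improves the constant from $27$ to $16$. The passage from a constant to $2+\eps$ is by the usual repetition, as in~\cite{CLMMOS18,GGKMR18}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation}
The input is a simple graph $G=(V,E)$ with $V=\{1,\dots,n\}$ and at least one edge, and $n$ is larger than a suitable constant. We write $\Delta$ for the larger of $4$ and the maximum degree of $G$. The maximum matching size of a graph $H$ is $\mu(H)$, and $V(M)$ is the set of endpoints of a matching $M$. No matching is larger than a vertex cover of the same graph. \emph{With high probability} (w.h.p.) means with probability at least $1-n^{-c}$, for any constant $c$ fixed in advance.

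\paragraph{Aggregation}
Suppose that each MPC machine has a vector of length $n$ whose entries take $O(1)$ words. In two rounds, all machines can learn the coordinatewise minimum, maximum, or sum. To do so, split the coordinates into $p$ blocks of size at most $\lceil n/p\rceil$. Machine $j$ collects the $j$-th block from everyone, combines the copies, and returns the result to everyone. Each machine handles $O(p\lceil n/p\rceil)=O(n)$ words. In particular, the leader can broadcast $O(n)$ words, and all machines can learn $\Delta$.

\paragraph{Concentration Bounds}
The following standard inequalities (see~\cite{McD89}) are the only outside results we use. They appear only in Lemma~\ref{lem:whp}, which is not needed for Theorem~\ref{thm:matching}.

\begin{theorem}[Azuma--Hoeffding; McDiarmid]\label{thm:conc}
For $\lambda,D>0$, each of the following events has probability at most $\exp(-2\lambda^2/(sD^2))$.
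\begin{enumerate}[(A)]
\item $\sum_{j=1}^s\big(\E[X_j\mid\mathcal F_{j-1}]-X_j\big)\ge\lambda$, where $X_1,\dots,X_s\in[0,D]$ are adapted to a filtration $(\mathcal F_j)$.
\item $f\ge\E[f]+\lambda$, where $f$ is a function of $s$ independent variables, and changing one variable changes $f$ by at most $D$.
\end{enumerate}
\end{theorem}

\section{Maximal Independent Set}\label{sec:mis}

This section describes the process behind all of our results, simulates it, and proves the following.

\thmMIS*

\subsection{Randomized Greedy with Replacement}

\begin{algbox}{\Greedy:}
\begin{itemize}
\item[-] Let $G_0=G$. In step $t=1,2,\dots$, pick $u_t$ uniformly from all of $V$, independently of earlier picks.
\begin{itemize}
\item[(A)] If $u_t$ is in $G_{t-1}$, call it a \emph{pivot}, and obtain $G_t$ by deleting the neighbors of $u_t$.
\item[(B)] Otherwise, let $G_t=G_{t-1}$.
\end{itemize}
\item[-] Output the set $C$ of deleted vertices.
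\end{itemize}
\end{algbox}

A pivot stays in the graph as an isolated vertex, so it is never deleted. Once every vertex has been picked, no edge is left and nothing changes any more. Hence $C$ is a vertex cover and $V\setminus C$ is the set of pivots. Every vertex of $C$ is adjacent to a pivot, so $V\setminus C$ is an MIS.

Let $m_t$ be the number of edges of $G_t$. Let $d_t(v)$ be the degree of $v$ in $G_t$, taken to be $0$ once $v$ is deleted. Let $T(v)$ be the step in which $v$ is deleted, or $\infty$ if there is none. Equivalently, $T(v)$ is the first step in which a neighbor of $v$ in $G$ is a pivot.

\begin{lemma}[Degree sums]\label{lem:identity}
For every vertex $v$ and every $t\ge0$,
\begin{equation}\label{eq:future}
\E\Big[\sum_{s\ge t}d_s(v)\ \Big|\ u_1,\dots,u_t\Big]=n\cdot\Pr\big[t<T(v)<\infty\mid u_1,\dots,u_t\big]\le n.
\end{equation}
Consequently,
\begin{equation}\label{eq:total}
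\E\Big[\sum_{t\ge0}m_t\Big]=\frac n2\,\E|C|.
\end{equation}
\end{lemma}
\begin{proof}
Given the first $s$ picks, $v$ is deleted in step $s+1$ with probability $d_s(v)/n$. These events are disjoint, and summing over $s\ge t$ gives~\eqref{eq:future}. For~\eqref{eq:total}, put $t=0$ and sum over $v$.
\end{proof}

\subsection{Simulation in $O(\log\log\Delta)$ Rounds}\label{sec:sim}

Define
\[
t_0=0,\qquad t_1=\big\lceil\max\{\sqrt n,\ n/\Delta\}\big\rceil,\qquad t_{i+1}=\big\lceil\sqrt{n\,t_i}\,\big\rceil\quad(i\ge1),
\]
and let $L$ be the first index with $t_L\ge n/2$. Since $n/t_1\le\Delta$ and $n/t_{i+1}\le\sqrt{n/t_i}$, we have $L=O(\log\log\Delta)$. Note also that $\sqrt n\le t_i\le n$ for $1\le i\le L$.

For $0\le i<L$, \emph{phase} $i$ consists of steps $t_i+1,\dots,t_{i+1}$, and $U_i$ is the set of vertices picked in these steps. Phase $L$ consists of all later steps, and $U_L=V$. The \emph{batch} $B_i$ is the subgraph of $G_{t_i}$ induced by its vertices in $U_i$. We write $|B_i|$ for its number of edges.

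A pick in phase $i$ is a pivot exactly when it lies in $G_{t_i}$ and is not adjacent to an earlier pivot of the phase. So $B_i$ and the picks of the phase determine its pivots.

\paragraph{Simulation in the MPC model}
At the start of phase $i$, every machine knows the deletion times of all vertices deleted so far. The phase runs as follows.
\begin{enumerate}[(1)]
\item The leader draws the picks of the phase and broadcasts $U_i$. In phase $L$, it instead draws picks as needed during (3).
\item The machines compute $|B_i|$ by aggregation, and then send the edges of $B_i$ to the leader.
\item The leader finds the pivots, and broadcasts each with the first step in which it was a pivot.
\item Each machine computes, for each vertex $v$, the first such step among the neighbors of $v$ along the edges that it holds. Aggregating by minimum gives the new deletion times.
\end{enumerate}
A phase takes $O(1)$ rounds and $O(n+|B_i|)$ words beyond the input. The simulation is exact, and at the end all machines know $T(v)$ for all $v$.\footnote{All vertices are picked within $n^2$ steps, except with probability at most $ne^{-n}$. In that exceptional case we abort, so step numbers fit in $O(1)$ words.}

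\paragraph{Simulation in \CC}
The players learn $\Delta$ by announcing their degrees. In phase $i$, the leader tells each player whether it is in $U_i$, and each player announces whether it is a vertex of $B_i$. Each edge of $B_i$ is then the responsibility of its smaller endpoint. The players announce how many edges they are responsible for, which lets them number the edges consecutively, player by player. Edge number $j$ is sent to player $1+(j\bmod n)$. This takes one round, since each sender holds fewer than $n$ consecutive numbers. The edges are forwarded to the leader in $\lceil|B_i|/n\rceil$ more rounds. Finally, the leader notifies the pivots, and the pivots notify their neighbors.

\subsection{Analysis}

It remains to bound the batches. The following bound in expectation is all that Theorem~\ref{thm:matching} requires.

\begin{lemma}[Expected batch size]\label{lem:batch}
For every $0\le i\le L$, we have $\E|B_i|\le n$.
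\end{lemma}
\begin{proof}
The first batch has at most $\min\{\binom{t_1}{2},\,t_1\Delta/2\}\le n$ edges, with certainty.

Let $i\ge1$ and $t=t_i$. The sequence $m_0,m_1,\dots$ is non-increasing, so~\eqref{eq:total} gives $\E[m_t]\le n^2/(2t)$. For $i=L$ this is at most $n$. For $i<L$, the phase has $s\le\sqrt{nt}$ picks, which are independent of $G_t$. Both endpoints of a given edge are picked with probability at most $s^2/n^2\le t/n$. Therefore
\begin{equation}\label{eq:batch}
\E\big[\,|B_i|\ \big|\ G_t\big]\le m_t\cdot t/n,
\end{equation}
and $\E|B_i|\le n/2$.
\end{proof}

For Theorem~\ref{thm:mis} we need the same bound w.h.p. In the next proof, the first step is the degree bound of~\cite{ACGMW15}, and the last step is as in~\cite{CEFH25}. The middle step is a high-probability form of~\eqref{eq:total}, and it is what saves the logarithmic factor.

\begin{lemma}[Batch size w.h.p.]\label{lem:whp}
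W.h.p., $|B_i|\le4n$ for all $0\le i\le L$.
\end{lemma}
\begin{proof}
We have seen that $|B_0|\le n$. Fix $i\ge1$ and a constant $c>1$. Put $t=t_i$, $r=\lceil t/2\rceil$, and $D=2cn\ln n/t$. We will apply Theorem~\ref{thm:conc} twice, with $\lambda=n$ and with at most $\sqrt{nt}$ variables. As $t\ge\sqrt n$, each application fails with probability at most
\[
\exp\Big(-\frac{2n^2}{\sqrt{nt}\,D^2}\Big)\le\exp\Big(-\frac{n^{1/4}}{2c^2\ln^2n}\Big)=n^{-\omega(1)}.
\]

\paragraph{Degrees}
If $d_r(v)>D$, then $v$ has survived $r$ steps, each of which deleted it with conditional probability more than $D/n$. This has probability at most $e^{-Dr/n}\le n^{-c}$. So $G_r$ has maximum degree at most $D$, except with probability $n^{1-c}$. Condition on such a $G_r$.

\paragraph{Edges}
Consider steps $r+1,\dots,t+1$, of which there are between $t/2$ and $t$. Step $j+1$ deletes at most $D$ vertices, and given the past it deletes $2m_j/n$ vertices in expectation. At most $n$ vertices are deleted in total. By Theorem~\ref{thm:conc}(A), except with probability $n^{-\omega(1)}$,
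\[
\frac t2\cdot\frac{2m_t}{n}\le\sum_{j=r}^{t}\frac{2m_j}{n}\le2n,
\]
and hence $m_t\le2n^2/t$. If $i=L$, this gives $|B_i|=m_t\le4n$.

\paragraph{The batch}
If $i<L$, condition on a graph $G_t$ with maximum degree at most $D$ and with $m_t\le2n^2/t$. By~\eqref{eq:batch}, $|B_i|$ has mean at most $2n$. Changing one pick of the phase changes $|B_i|$ by at most $D$. By Theorem~\ref{thm:conc}(B), $|B_i|\le3n$ except with probability $n^{-\omega(1)}$.

Since $c$ is arbitrary, a union bound over the phases completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mis}]
Simulate \Greedy as in Section~\ref{sec:sim}, aborting if a batch has more than $4n$ edges, and output $V\setminus C$. By Lemma~\ref{lem:whp}, w.h.p.\ we do not abort. Each of the $L+1=O(\log\log\Delta)$ phases takes $O(1)$ rounds in either model, and $O(n)$ words per MPC machine.
\end{proof}

\section{Matching and Vertex Cover, a Constant Approximation}\label{sec:mark}

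We now obtain a matching from one run of \Greedy, without interfering with the run.

\subsection{The Marking Algorithm}

\begin{algbox}{\Mark:}
\begin{itemize}
\item[-] Run \Greedy, obtaining $G_0,G_1,\dots$ and the vertex cover $C$.
\item[-] For each edge $e$ and each $t\ge0$, toss a coin that shows heads with probability $1/(4n)$, independently of the picks and of the other coins. The pair $(e,t)$ is a \emph{mark} if its coin shows heads and $e\in G_t$.
\item[-] Each vertex that has a marked incident edge chooses the one with the latest mark, breaking ties by edge identifier.
\item[-] Output $C$ and the set $M$ of edges chosen by both of their endpoints.
\end{itemize}
\end{algbox}

\paragraph{Simulation in the MPC model}
An edge $\{v,w\}$ is in $G_t$ exactly when $t<\min\{T(v),T(w)\}$. So after the simulation of \Greedy, the machine holding an edge can toss the relevant coins and find its latest mark. One aggregation by maximum then tells all machines the choice of every vertex, and hence $M$.

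\subsection{Analysis}

\begin{lemma}\label{lem:mark}
\Mark outputs a matching $M$ and a vertex cover $C$ with $\E|M|\ge\E|C|/16$.
\end{lemma}
\begin{proof}
Each vertex chooses at most one edge, so $M$ is a matching. By~\eqref{eq:total}, the expected number of marks is $\frac1{4n}\E\big[\sum_tm_t\big]=\E|C|/8$. A \emph{rival} of a mark $(e,t)$ is any other mark $(f,s)$ with $s\ge t$ and $f\cap e\ne\emptyset$, where $f=e$ is allowed. Marks without rivals lie on distinct edges, and all of these edges belong to $M$. Now fix $e=\{v,w\}$ and $t$, and condition on $u_1,\dots,u_t$ and on $(e,t)$ being a mark. This does not affect the later picks or the other coins. By~\eqref{eq:future}, the expected number of rivals of $(e,t)$ is therefore at most
\[
\frac1{4n}\,\E\Big[\sum_{s\ge t}\big(d_s(v)+d_s(w)\big)\ \Big|\ u_1,\dots,u_t\Big]\le\frac12 .
\]
So, given that $(e,t)$ is a mark, it has no rival with probability at least $1/2$. Summing over all pairs $(e,t)$ gives $\E|M|\ge\frac12\cdot\E|C|/8$.
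\end{proof}

\section{Improved Approximation and High Probability}\label{sec:boost}

We finish by repeating \Mark, in sequence to improve the approximation and in parallel to improve the probability.

\thmMatching*

Let $k=O(\log(2/\eps))$ be the least positive integer with $16\,(15/16)^{k-1}\le\eps/12$.

\begin{algbox}{\Trial:}
\begin{itemize}
\item[-] Let $H_1=G$. For $j=1,\dots,k$:
\begin{itemize}
\item[(A)] Run \Mark on $H_j$, obtaining $M_j$ and $C_j$.
\item[(B)] Obtain $H_{j+1}$ from $H_j$ by removing all edges that touch $V(M_j)$.
\end{itemize}
\item[-] Output $M=M_1\cup\dots\cup M_k$ and $K=V(M)\cup C_k$.
\end{itemize}
\end{algbox}

Every $H_j$ has vertex set $V$ and degrees at most $\Delta$, so all $k$ runs use the same phases.

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
By construction, $M$ is a matching. An edge that misses $V(M)$ belongs to $H_k$ and is covered by $C_k$, so $K$ is a vertex cover.

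\paragraph{Approximation}
Conditioned on $H_j$, Lemma~\ref{lem:mark} gives $\E|M_j|\ge\E|C_j|/16\ge\mu(H_j)/16$. Any matching of $H_{j+1}$ together with $M_j$ is a matching of $H_j$, so $\mu(H_{j+1})\le\mu(H_j)-|M_j|$. Thus $\E[\mu(H_{j+1})]\le\frac{15}{16}\E[\mu(H_j)]$. Applying Lemma~\ref{lem:mark} once more,
\[
\E|C_k|\le16\,\E|M_k|\le16\,\E[\mu(H_k)]\le16\Big(\frac{15}{16}\Big)^{k-1}\mu(G)\le\frac{\eps}{12}\,\mu(G).
\]
By Markov's inequality, with probability at least $3/4$ we have $|C_k|\le\frac\eps3\mu(G)\le\frac\eps3|K|$. In that case $|K|\le2|M|+\frac\eps3|K|$, and since $\eps\le1$,
\begin{equation}\label{eq:cert}
|K|\le\frac{2|M|}{1-\eps/3}\le(2+\eps)|M|.
\end{equation}
The maximum matching size and the minimum vertex cover size both lie between $|M|$ and $|K|$. So~\eqref{eq:cert} certifies both approximation guarantees.

\paragraph{Rounds and memory}
A trial has $q=k(L+1)=O(\log\log\Delta)$ phases in total, and takes $O(q)$ rounds. By Lemma~\ref{lem:batch}, its batches together have at most $qn$ edges in expectation. Abort the trial, before sending the batch, if a batch has more than $4qn$ edges. By Markov's inequality, this happens with probability at most $1/4$. A trial then needs $O(qn)$ words per machine beyond the input, because each $H_j$ is described by the input and the set of vertices matched so far.

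\paragraph{Success probability}
A trial finishes and satisfies~\eqref{eq:cert} with probability at least $1-\frac14-\frac14-kne^{-n}\ge\frac13$. Run $\lceil3c\ln n\rceil$ independent trials in parallel on the same machines, and output the first one that finishes and satisfies~\eqref{eq:cert}. There is such a trial with probability at least $1-n^{-c}$. The number of rounds is still $O(q)$, and each machine uses $O(qn\log n)$ words beyond the input, which is $\tO(n)$ bits.
\end{proof}

\paragraph{Remark}
If $O(\log n)$ times as many machines are available, then $O(n)$ words per machine and $O(\log\log n)$ rounds suffice. Copy the input to $O(\log n)$ groups of machines by repeated doubling, and run one trial in each group. By Lemma~\ref{lem:whp}, a trial may abort as soon as a batch exceeds $4n$ edges.

\end{document}
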